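\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ra}{\rightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
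\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title[Tensor products of Poincar\'e bundles]{On tensor products of Poincar\'e bundles and symmetric powers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cU$ be a Poincar\'e bundle for the moduli space $M$ of stable bundles of rank $n$ and fixed determinant of coprime degree on a curve $X$ of genus $g\geq 2$. We show that tensor products of Schur functors of the restrictions $\cU_x$ at distinct points are stable and pairwise non-isomorphic. For exterior powers we construct Gieseker stable limits when the points collide. Unless $g=n=2$, this makes $S^{k_1}X\times\dots\times S^{k_{n-1}}X$ a connected component of the moduli scheme of semistable sheaves on $M$, with no bound on the $k_a$. The corresponding statement for arbitrary Schur functors fails in every rank.
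\end{abstract}
\maketitle

\section{Introduction}

\noindent
Fix a smooth complex projective curve $X$ of genus $g\geq2$, an integer $n\geq 2$ and a line bundle $L$ on $X$ whose degree $d$ is prime to $n$. Stable bundles of rank $n$ and determinant $L$ have a fine moduli space $M$. It is a Fano manifold, and its Picard group has an ample generator $\Theta$. Choose a universal bundle $\cU$ on $X\times M$ and write $\cU_x$ for the bundle on $M$ obtained by restricting it to $x\in X$.

Narasimhan and Ramanan \cite{nr} proved that $\cU_x$ is simple and that the deformation map $T_{X,x}\ra\Ext^1(\cU_x,\cU_x)$ is bijective. Lange and Newstead \cite{ln} proved that $\cU_x$ is slope stable and determines $x$. Thus $X$ is a connected component of a moduli scheme of sheaves on $M$. Our aim is to prove the same for all symmetric powers of $X$, and for products of up to $n-1$ of them.

Let $\lambda^1,\dots,\lambda^k$, $k\geq 1$, be non-zero partitions with at most $n-1$ parts, and let $S_\lambda$ denote the Schur functor. For distinct points $x_1,\dots,x_k$ consider the bundle
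\begin{equation}\label{tensor}
S_{\lambda^1}\cU_{x_1}\otimes\dots\otimes S_{\lambda^k}\cU_{x_k}.
\end{equation}
Let $Y$ be the quotient of $X^k$ by the permutations which preserve the sequence $(\lambda^i)$. It is a product of symmetric powers of $X$, and the bundles (\ref{tensor}) are parametrized by the open set $Y^\circ$ where the points are distinct. Let $\cM$ be the projective moduli scheme of Gieseker semistable sheaves on $M$ with the Hilbert polynomial of (\ref{tensor}). We write $r(\lambda)$ for the number of different column lengths of $\lambda$.

\begin{maintheorem}\label{thm1}
{\em (a)} The bundle {\em (\ref{tensor})} is slope stable. Its isomorphism class, even up to twist by a line bundle, determines the set of pairs $(\lambda^i,x_i)$.

{\em (b)} If $(g,n)\neq(2,2)$, then $Y^\circ\ra\cM_{\rm red}$ is an open immersion, and the tangent space of $\cM$ at {\em (\ref{tensor})} has dimension $\sum_i r(\lambda^i)$. In particular, $\cM$ is reduced at this point if and only if all $\lambda^i$ are rectangles.
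\end{maintheorem}

Our main result describes the whole connected component in the case of exterior powers.

\begin{maintheorem}\label{thm2}
Let $k_1,\dots,k_{n-1}\geq0$ be any integers with sum $k\geq1$. Suppose that $k_a$ of the functors in {\em (\ref{tensor})} are equal to $\bigwedge^a$, so that
$$
Y=S^{k_1}X\times\dots\times S^{k_{n-1}}X.
$$
Then $Y^\circ\ra\cM$ extends to a closed embedding $Y\ra\cM$ whose image consists of Gieseker stable vector bundles. This embedding is an isomorphism onto a connected component of the scheme $\cM$, except precisely when $g=n=2$ and $k\geq2$.
\end{maintheorem}

The theorem of \cite{ln} is the case $k=k_1=1$. The bundles attached to $Y\setminus Y^\circ$ are not slope stable. For instance, as $y$ tends to $x$, the bundle $\cU_x\otimes\cU_y$ tends to a non-split extension of $\bigwedge^2\cU_x$ by $S^2\cU_x$. The main difficulty is to prove that all these limits are Gieseker stable.

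Since \cite{ln}, the subject has developed mainly through derived categories. The Fourier--Mukai functor $D^b(X)\ra D^b(M)$ defined by $\cU$ was shown to be fully faithful, in increasing generality, in \cite{nar,fk,bm,lm1}. Embeddings of $D^b(S^kX)$ were obtained for $n=2$, $k\leq g-1$ by Tevelev and Torres \cite{tt} and by Xu and Yau \cite{xy}, and for $n>2k$ by Lee and Moon \cite{lm2}. Xu \cite{xu} treats products of symmetric powers, with the $k_a$ in a bounded range. When a vector bundle on $Y\times M$ defines a fully faithful functor, its restrictions to the points of $Y$ are simple and distinct and have no further deformations. However, this forces $\dim Y\leq\dim M$, so it can cover only finitely many cases of Theorem \ref{thm2} on a given $M$. It also does not give stability.

The family which we use comes from global Weyl modules, as do the kernels in \cite{xu}; it generalizes the tensor bundles of \cite{tt}. The cohomological input is the low degree part of Teleman's computation on the moduli stack \cite{tel} (see also \cite{xu}), for which we include a proof. The new ingredient is a sharp lower bound for the Dynkin index of a highest weight module over $\mathfrak{sl}_n[t]$, with equality only for the local Weyl module. We prove it by applying Lam's reduced random walk \cite{lam} to lattices.

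One would like Theorem \ref{thm2} to hold for arbitrary partitions, but this is false in every rank. For $n\geq3$, Theorem \ref{thm1} shows that the bundles of trace-free endomorphisms of the $\cU_x$ form an everywhere non-reduced component supported on $X$. For $n=2$ the statement fails even set-theoretically (Proposition \ref{example}). We do not determine the connected component for arbitrary partitions.

In Section 2 we attach bundles on $M$ to representations of current algebras and compare homomorphisms and extensions. Section 3 reduces the stability of these bundles to a numerical inequality, which is proved in Section 4. Section 5 contains the two negative results in rank 2, and the theorems are proved in Section 6.

\section{Cohomology of associated bundles}

\noindent
Let $\fg=\mathfrak{sl}_n$, let $\fh$ and $\fn$ be the diagonal and the strictly upper triangular subalgebras, and put $V_\lambda=S_\lambda\CC^n$. By a {\it module} we mean a finite-dimensional representation of $\fg\otimes\cO_D$, where $\cO_D$ is the Artin algebra of an effective divisor $D$ on $X$. We enlarge $D$ whenever convenient, and $\Ext^1$ of modules is understood accordingly. The group $SL_n(\cO_D)$ is simply connected and its Lie algebra is perfect, so modules are the same as its rational representations.

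Let $V_\lambda(x)$ be $V_\lambda$ with the action given by evaluation at $x$. The irreducible modules are the products $\bigotimes V_{\lambda^i}(x_i)$ with distinct $x_i$, and such a product determines the pairs $(\lambda^i,x_i)$. For a module $W$, let $W^\vee$ be its dual twisted by the automorphism $a\mapsto -a^{T}$ of $\fg$. The functor $W\mapsto W^\vee$ is an exact duality which fixes the isomorphism class of each irreducible module.

We have $\det\cU\simeq L\boxtimes\Theta^l$ with $\gcd(l,n)=1$ \cite{ram}. Trivialize $L$ over the completed local rings of $X$. The frames of $\cU|D\times M$ whose determinant is pulled back from $M$ form a principal bundle on $M$ with group
$$
\{\gamma\in GL_n(\cO_D):\det\gamma\in\CC^*\}=(SL_n(\cO_D)\times\CC^*)/\mu_n .
$$
Fix an integer $m$. We say that $W$ has {\it type $m$} if every scalar matrix $\zeta\in\mu_n$ acts as $\zeta^m$. This property passes to subquotients, to extensions and to $W^\vee$. Letting $\CC^*$ act with weight $m$, we obtain an associated bundle $\cE(W)$ on $M$. The functor $\cE$ is exact. For $m=\sum|\lambda^i|$ it takes $\bigotimes V_{\lambda^i}(x_i)$ to (\ref{tensor}), and replacing $m$ by $m+n$ twists it by $\Theta^l$.

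Units in the completed local rings have $n$th roots. Hence $\cE$ is unchanged, up to isomorphism, if we change the trivializations or tensor $\cU$ by a line bundle on $X$. Given $p\in X$, we may therefore assume that $L=\cO(dp)$. Put $A=H^0(X\setminus p,\cO)$. Every ideal of $\fg\otimes A$ has the form $\fg\otimes J$ \cite[\S2]{cfk}, so the modules supported away from $p$ are exactly the finite-dimensional representations of $\fg\otimes A$.

\begin{lemma}\label{family}
Let $T$ be a smooth variety and $\cD\subset (X\setminus p)\times T$ a divisor which is finite and flat over $T$. Let $\cW$ be a vector bundle on $T$ with an $\cO_T$-linear action of $\fg\otimes\cO_{\cD}$ and fibres of type $m$. Then there is a bundle on $T\times M$ with fibres $\cE(\cW_y)$. Its restriction to a tangent vector at $y$ is obtained by applying $\cE$ to the corresponding self-extension of $\cW_y$.
\end{lemma}

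\begin{proof}
Let $\cG$ be the smooth group scheme over $T$ with fibres $SL_n(\cO_{\cD_y})$. By Gaussian elimination, a sufficiently long fibre product of root subgroups maps onto $\cG$ by multiplication. The product of the exponentials of root vectors is a morphism from this fibre product to $GL(\cW)$. It is constant on the fibres over $\cG$, since each $\cW_y$ integrates. As $\cG$ is normal, it descends to a representation of $\cG$. The construction of $\cE$ now applies over $T$ and commutes with base change.
\end{proof}

\begin{proposition}\label{coh}
Let $W$ and $W'$ be modules of type $m$. Then\\
{\em (a)} $\Hom(W,W')\ra\Hom(\cE(W),\cE(W'))$ is bijective;\\
{\em (b)} $\Ext^1(W,W')\ra\Ext^1(\cE(W),\cE(W'))$ is injective, and it is bijective if $(g,n)\neq(2,2)$.
\end{proposition}

\begin{proof}
Put $H=\Hom_\CC(W,W')$, a module of type $0$. Let $\fM$ be the smooth stack of all bundles $E$ of rank $n$ with an isomorphism $\det E\simeq L$, and let $\widetilde H$ be the bundle on $\fM$ associated with $H$. The stable locus is a $\mu_n$-gerbe over $M$, on which $\widetilde H$ is the pull-back of $\cE(W)^*\otimes\cE(W')$. A Harder--Narasimhan stratum with ranks $n_i$ and decreasing slopes $\mu_i$ has codimension $\sum_{i<j}n_in_j(\mu_i-\mu_j+g-1)$. So the unstable locus has codimension at least $(n-1)(g-1)+1$. By the vanishing of local cohomology, the restriction map
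$$
H^i(\fM,\widetilde H)\ra\Ext^i(\cE(W),\cE(W'))
$$
is bijective for $i=0$, and also for $i=1$ if $(g,n)\neq(2,2)$.

Choose $p\notin D$. By the uniformization theorem, $\fM=\Gamma\backslash\cQ$, where $\Gamma$ is the ind-group $SL_n(A)$ and $\cQ$ is a component of the affine Grassmannian at $p$. Moreover $\Gamma$ is a direct limit of reduced irreducible varieties, and $\cQ$ is the direct limit of its Schubert varieties $\cQ_j$; see \cite{bl} and \cite[\S\S4--5]{ls}. These satisfy $H^0(\cQ_j,\cO)=\CC$ and $H^1(\cQ_j,\cO)=0$ \cite[Chapter 8]{ku}. The pull-back of $\widetilde H$ to $\cQ$ is $H\otimes\cO$, with $\Gamma$ acting on $H$ through the surjection $\Gamma\ra SL_n(\cO_D)$. Hence $H^0(\fM,\widetilde H)=H^\Gamma=\Hom(W,W')$. This proves (a), and the injectivity in (b) follows from (a).

Now let $0\ra\widetilde H\ra F\ra\cO\ra0$ be an extension on $\fM$. On each $\cQ_j$ it has a unique splitting with a prescribed value at a base point. So $F$ pulls back to a trivial bundle $H'\otimes\cO$ on $\cQ$. Since functions on $\cQ$ are constant, the equivariant structure is a homomorphism $\rho:\Gamma\ra GL(H')$. Its differential makes $H'$ a module, which is an extension of $\CC$ by $H$. Integrating this module gives a second homomorphism $\rho':\Gamma\ra SL_n(\cO_{D'})\ra GL(H')$ with the same differential. The function $\rho\rho'^{-1}$ has derivative zero everywhere, so it is constant on each irreducible subvariety of $\Gamma$. Thus $\rho=\rho'$, and $F$ is associated with the module $H'$. As $\Ext^1(\CC,H)=\Ext^1(W,W')$, this proves (b).
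\end{proof}

\section{Stability of $\cE(W)$}

\noindent
All modules in this section have type $m$. The bundles $\cE(W)$ then have the same slope, since $c_1/\rk=(ml/n)\Theta$.

\begin{lemma}\label{slope}
The bundle $\cE(W)$ is slope semistable, and it is slope stable if $W$ is irreducible. Every saturated subsheaf of $\cE(W)$ of the same slope is of the form $\cE(N)$ for a submodule $N\subset W$.
\end{lemma}

\begin{proof}
The bundles $\cU_x$ are slope stable \cite[Proposition 2.1]{ln}, so their tensor products are slope polystable \cite[Theorem 3.2.11]{hl}. If $W$ is irreducible, $\cE(W)$ is a twist of a direct summand of such a product. It is simple by Proposition \ref{coh} (a), and hence slope stable. Semistability in general follows by taking a composition series.

Let $F\neq0$ be a saturated subsheaf of the same slope. It contains a saturated slope stable subsheaf $F_1$ of that slope, and $F_1$ is reflexive. There is a non-zero map $F_1\ra\cE(N_1)$ for some composition factor $N_1$ of $W$. By stability it is an isomorphism in codimension one, and so it is an isomorphism. By Proposition \ref{coh} (a), the inclusion of $F_1$ comes from an inclusion $N_1\subset W$. Now apply induction to $F/F_1\subset\cE(W/N_1)$.
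\end{proof}

Consider $W\neq0$ as a representation of the constant subalgebra $\fg$. Its Dynkin index $I(W)$ is defined by $\tr_W(ab)=I(W)\tr(ab)$ for $a,b\in\fg$. Put
$$
\sigma(W)=I(W)/\dim W .
$$
Then $I$ is additive in exact sequences, $\sigma(W^\vee)=\sigma(W)$ and $\sigma(W\otimes W')=\sigma(W)+\sigma(W')$. We call $W$ {\it $\sigma$-stable} if $\sigma(W/N)>\sigma(W)$, or equivalently $\sigma(N)<\sigma(W)$, for all submodules $0\neq N\neq W$.

The cohomology classes $c_i=c_i(\cU_x)$ do not depend on $x$. So $\ch\cE(W)$ depends only on the $\fg$-module $W$, and the splitting principle gives
\begin{equation}\label{chern}
\frac{\ch\cE(W)}{\dim W}=e^{mc_1/n}\big(1-\sigma(W)\beta+\cdots\big),\qquad \beta=c_2-\frac{n-1}{2n}c_1^2,
\end{equation}
where the omitted terms have codimension at least 3. With $b=\dim M$, we have
\begin{equation}\label{positive}
\beta\cdot\Theta^{b-2}>0 .
\end{equation}
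Indeed, this number is non-negative by Bogomolov's inequality. If it were zero, the stable bundle $\cU_x$ would be projectively flat \cite{uy}. Since $M$ is simply connected, $\cU_x$ would then be a sum of line bundles.

\begin{proposition}\label{gieseker}
If $W$ is $\sigma$-stable, then $\cE(W^\vee)$ is Gieseker stable.
\end{proposition}

\begin{proof}
Since $\cE(W^\vee)$ is slope semistable, only proper saturated subsheaves of the same slope need to be tested. By Lemma \ref{slope} these are the $\cE(Q^\vee)$, where $Q$ is a proper non-zero quotient of $W$. By (\ref{chern}) and Riemann--Roch, the polynomial
$$
\frac{\chi(\cE(W^\vee)\otimes\Theta^j)}{\dim W}-\frac{\chi(\cE(Q^\vee)\otimes\Theta^j)}{\dim Q}
$$
has leading term $(\sigma(Q)-\sigma(W))(\beta\cdot\Theta^{b-2})j^{b-2}/(b-2)!$. This is positive by (\ref{positive}).
\end{proof}

\section{An inequality for Weyl modules}

\noindent
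Let $e_a=E_{a,a+1}$, $f_a=E_{a+1,a}$ and $h_a=[e_a,f_a]$ for $1\leq a\leq n-1$. Let $\lambda=(\lambda_1,\dots,\lambda_{n-1},0)$ be a partition with $k_a$ columns of length $a$. The {\it local Weyl module} $W(\lambda)$ is the $\fg[t]$-module generated by a vector $v$ with the relations
$$
\fn[t]v=0,\qquad (h\otimes t^j)v=\delta_{j0}\lambda(h)v\quad (h\in\fh),\qquad f_a^{k_a+1}v=0 .
$$
It is finite-dimensional and graded by the degree in $t$, and its part of degree $0$ is $V_\lambda$. By a theorem of Chari and Pressley \cite{cp} for $n=2$, and of Chari and Loktev \cite{cl} in general, there is an isomorphism of $\fg$-modules
\begin{equation}\label{CL}
W(\lambda)\simeq\bigotimes_{a=1}^{n-1}\big({\textstyle\bigwedge^a}\CC^n\big)^{\otimes k_a}.
\end{equation}
Since $I(\bigwedge^a\CC^n)=\binom{n-2}{a-1}$, it follows that $\sigma(W(\lambda))$ is equal to
$$
\kappa(\lambda):=\sum_a k_a\frac{a(n-a)}{n(n-1)}=\frac1{n(n-1)}\sum_{i<j}(\lambda_i-\lambda_j).
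$$
The function $\kappa$ is linear in $\lambda$ and positive on positive roots.

To prove that $W(\lambda)$ is $\sigma$-stable, we express $I$ by the degrees, and $\kappa$ by the ranks, of certain ample bundles on $\PP^1$.

Let $N$ be a finite-dimensional representation of $\fg\otimes\CC[t]/(t^q)$ for some $q$. Let $u$ be a new variable and put $K=\CC((u))$, $N_K=N\otimes K$. The element $s=u+t$ is invertible in $K[t]/(t^q)$, so the loop algebra $\fg[s,s^{-1}]$ acts $K$-linearly on $N_K$. Put
$$
e_0=E_{n1}s,\qquad f_0=E_{1n}s^{-1},\qquad h_0=E_{nn}-E_{11}.
$$
For $i\in\ZZ/n$, the elements $e_i,h_i,f_i$ span a copy $\fs_i$ of $\mathfrak{sl}_2$, and $\sum_i h_i=0$. Let $\fb\subset\fg[s]$ consist of the matrices which are upper triangular modulo $s$. Then $e_i\in\fb$, and $\fb\oplus\CC f_i$ is a subalgebra.

A {\it lattice} will mean an $\fh$-stable $\CC[[u]]$-lattice in $N_K$, and a {\it $\fb$-lattice} is one which is stable under $\fb$. The operator $f_i$ is nilpotent, so for a $\fb$-lattice $\Lambda$,
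$$
P_i\Lambda=\sum_{j\geq0}f_i^j\Lambda
$$
is again a $\fb$-lattice. It is the smallest $\fs_i$-stable lattice containing $\Lambda$. The operation $P_i$ preserves inclusions, and it commutes with multiplication by $u$ and with passage to a quotient of $N$.

The finite-dimensional space $P_i\Lambda/\Lambda$ is a representation of the Borel subgroup of $SL_2$ with Lie algebra $\langle e_i,h_i\rangle$. Let $F_i(\Lambda)$ be the associated homogeneous bundle on $\PP^1$. Its degree is minus the trace of $h_i$ on $P_i\Lambda/\Lambda$.

For any lattice $\Lambda$, consider the virtual $\fh$-module $\Lambda/\Lambda'-N[[u]]/\Lambda'$, where $\Lambda'$ is a sufficiently small lattice. We denote its dimension by $\vol\Lambda$ and the trace of $h_i$ on it by $\tau_i(\Lambda)$.

\begin{lemma}\label{degree}
For every $\fb$-lattice $\Lambda\subset N_K$,\\
{\em (a)} $F_i(\Lambda)$ is a direct sum of line bundles of positive degree;\\
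{\em (b)} $\sum_{i\in\ZZ/n}\deg F_i(\Lambda)=I(N)$.
\end{lemma}

\begin{proof}
(a) Choose $j$ with $u^jP_i\Lambda\subset\Lambda$. The $SL_2$-module $V=P_i\Lambda/u^jP_i\Lambda$ is generated by the image $\bar\Lambda$ of $\Lambda$, and $F_i(\Lambda)$ is a quotient of $V\otimes\cO_{\PP^1}$. So there is no summand of negative degree. A trivial summand would give a non-zero linear form on $V$ vanishing on all $SL_2$-translates of $\bar\Lambda$, which is impossible.

(b) Since $h_i$ has trace zero on finite-dimensional $\fs_i$-modules, $\tau_i$ takes the same value $\gamma_i(N)$ on all $\fs_i$-stable lattices. Thus $\deg F_i(\Lambda)=\tau_i(\Lambda)-\gamma_i(N)$. The lattice $N[[u]]$ shows that $\gamma_i(N)=0$ for $i\neq0$. As $\sum h_i=0$, we get
$$
\sum_i\deg F_i(\Lambda)=-\gamma_0(N).
$$
By taking intersections and images of lattices, one sees that $\gamma_0$ is additive in exact sequences. So we may assume that $N$ is irreducible. Then $\fg\otimes t\CC[t]$ acts as zero, and $s$ may be replaced by $u$. If $N_j$ is the $j$-eigenspace of $h_0$, the lattice $\bigoplus_j u^{\lfloor j/2\rfloor}N_j[[u]]$ is $\fs_0$-stable. Since $\dim N_j=\dim N_{-j}$,
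$$
-\gamma_0(N)=\sum_j j\lfloor j/2\rfloor\dim N_j=\tfrac12\sum_j j^2\dim N_j=I(N).
$$
\end{proof}

Let $\nu=(\nu_1,\dots,\nu_n)$ be a permutation of $\lambda$, with indices modulo $n$, so that $\nu(h_i)=\nu_i-\nu_{i+1}$. Define $T_i\nu$ by exchanging $\nu_i$ and $\nu_{i+1}$ if $\nu_i>\nu_{i+1}$, and put $T_i\nu=\nu$ otherwise. Put
$$
\epsilon_0(\nu)=\max(\nu_n-\nu_1,0),\qquad\epsilon_i(\nu)=0\quad(i\neq0).
$$
Applying $T_i$ with $i$ chosen uniformly at random defines a finite Markov chain. This is the multispecies exclusion process on a ring, which governs Lam's random walk \cite{lam}. Fix a stationary distribution $\pi_\lambda$. Its support $\Omega_\lambda$ is preserved by all $T_i$. The next lemma is the standard computation of the current of this process; compare \cite{al}, where the direction of the walk is determined.

\begin{lemma}\label{current}
$\sum_\nu\pi_\lambda(\nu)\epsilon_0(\nu)=\kappa(\lambda)$.
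\end{lemma}

\begin{proof}
For $1\leq c\leq\lambda_1$, the set $J_c=\{i:\nu_i\geq c\}$ has $a$ elements, where $a$ is the length of the $c$th column of $\lambda$. The map $T_i$ replaces $i$ by $i+1$ if $i\in J_c$ and $i+1\notin J_c$, and otherwise leaves $J_c$ unchanged. The resulting chain on $a$-element subsets of $\ZZ/n$ is irreducible. Each subset has as many incoming as outgoing moves, so the stationary distribution is uniform. Hence the event $n\in J_c$, $1\notin J_c$ has probability $a(n-a)/(n(n-1))$. Finally, $\epsilon_0(\nu)$ is the number of $c$ for which this event occurs.
\end{proof}

A {\it $\lambda$-system} in $N$ is a family of $\fb$-lattices $\Lambda_\nu\subset N_K$, $\nu\in\Omega_\lambda$, such that
\begin{equation}\label{system}
P_i\Lambda_\nu=u^{-\epsilon_i(\nu)}\Lambda_{T_i\nu}\qquad\mbox{for all } i \mbox{ and }\nu.
\end{equation}
Its image in a quotient of $N$ is again a $\lambda$-system. The lattices in part (a) below are analogues of the Demazure modules of level zero \cite{kas}.

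\begin{lemma}\label{rank}
{\em (a)} $W(\lambda)$ has a $\lambda$-system.\\
{\em (b)} For any $\lambda$-system in $N$,
$$
\sum_\nu\pi_\lambda(\nu)\sum_i\rk F_i(\Lambda_\nu)=\kappa(\lambda)\dim N .
$$
{\em (c)} If $N\neq0$ has a $\lambda$-system and a $\mu$-system, then $\kappa(\lambda)=\kappa(\mu)$.
\end{lemma}

\begin{proof}
(a) Write $W=W(\lambda)$. Its weight space of weight $\nu$ is spanned by one vector $v_\nu$, which has degree $0$ and generates $W$. Put
$$
\Lambda_\nu=\CC[[u]]\cdot U(\fb)v_\nu\subset W[[u]].
$$
The positive powers of $s$ span $K[t]/(t^q)$ over $K$. So $K\Lambda_\nu$ is stable under $\fg[t]$ and equals $W_K$. Thus $\Lambda_\nu$ is a $\fb$-lattice. By the Poincar\'e--Birkhoff--Witt theorem, $P_i\Lambda_\nu$ is generated over $\CC[[u]]$ and $\fb$ by $\CC[f_i]v_\nu$.

Let $j=\nu(h_i)$. No weight of $W$ is longer than $\nu$. So if $j\leq0$, then $f_iv_\nu=0$ and $P_i\Lambda_\nu=\Lambda_\nu$. If $j>0$, then $e_iv_\nu=0$ for the same reason, and $\CC[f_i]v_\nu=\CC[e_i]f_i^jv_\nu$. In this case $P_i\Lambda_\nu$ is generated by $f_i^jv_\nu$. For $i\neq0$ this vector lies in $\CC^*v_{T_i\nu}$. For $i=0$, expand $s^{-1}=u^{-1}-tu^{-2}+\cdots$. The weight $T_0\nu$ occurs only in degree $0$, so
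$$
f_0^jv_\nu=u^{-j}E_{1n}^jv_\nu\in \CC^*u^{-j}v_{T_0\nu}.
$$
This proves (\ref{system}).

(b) By (\ref{system}),
$$
\rk F_i(\Lambda_\nu)=\vol\Lambda_{T_i\nu}-\vol\Lambda_\nu+\epsilon_i(\nu)\dim N .
$$
Sum over $i$ and average over $\nu$. The volumes cancel because $\pi_\lambda$ is stationary, and Lemma \ref{current} gives the result.

(c) Let $(\Lambda_\nu)$ and $(\Lambda'_{\nu'})$ be the two systems. After multiplying the first by a power of $u$, we may assume that $\Lambda_\nu\subset\Lambda'_{\nu'}$ for all $\nu,\nu'$. Choose $\nu$, $\nu'$, $i_1,\dots,i_j$ independently, with $\nu$ and $\nu'$ distributed according to $\pi_\lambda$ and $\pi_\mu$ and the indices uniformly distributed. By (\ref{system}) and Lemma \ref{current}, the expected volume of $P_{i_j}\cdots P_{i_1}\Lambda_\nu$ is $j\kappa(\lambda)\dim N/n$ plus a constant independent of $j$. The same holds for the larger lattice $P_{i_j}\cdots P_{i_1}\Lambda'_{\nu'}$, with $\mu$ in place of $\lambda$. Letting $j\ra\infty$ gives $\kappa(\lambda)\leq\kappa(\mu)$. Equality follows by symmetry.
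\end{proof}

\begin{proposition}\label{inequality}
Every non-zero quotient $Q$ of $W(\lambda)$ satisfies $\sigma(Q)\geq\kappa(\lambda)$, with equality only if $Q=W(\lambda)$.
\end{proposition}

\begin{proof}
Let $(\Lambda_\nu)$ be a $\lambda$-system in $W(\lambda)$ and $(\bar\Lambda_\nu)$ its image in $Q$. By Lemmas \ref{degree} and \ref{rank} (b),
$$
I(Q)=\sum_{\nu,i}\pi_\lambda(\nu)\deg F_i(\bar\Lambda_\nu)\geq\sum_{\nu,i}\pi_\lambda(\nu)\rk F_i(\bar\Lambda_\nu)=\kappa(\lambda)\dim Q .
$$

Suppose that equality holds. Then every $F_i(\bar\Lambda_\nu)$ is a direct sum of copies of $\cO(1)$. So is every $F_i(\Lambda_\nu)$, since $\sigma(W(\lambda))=\kappa(\lambda)$. Let $N$ be the kernel of $W(\lambda)\ra Q$ and put $\Lambda'_\nu=\Lambda_\nu\cap N_K$. The kernel of the surjection $F_i(\Lambda_\nu)\ra F_i(\bar\Lambda_\nu)$ is again a direct sum of copies of $\cO(1)$. It is the bundle associated with $(P_i\Lambda_\nu\cap N_K)/\Lambda'_\nu$. This space has the quotient
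$$
(P_i\Lambda_\nu\cap N_K)/P_i\Lambda'_\nu,
$$
which is an $SL_2$-module and so defines a trivial bundle. This quotient must therefore vanish. Hence $(\Lambda'_\nu)$ is a $\lambda$-system in $N$.

If $N\neq0$, it has an irreducible quotient $V_\mu$, on which $\fg\otimes t\CC[t]$ acts as zero. This quotient inherits a $\lambda$-system from $N$ and a $\mu$-system from $W(\mu)$. So $\kappa(\mu)=\kappa(\lambda)$ by Lemma \ref{rank} (c). But $v\notin N$, so $\lambda-\mu$ is a non-empty sum of positive roots and $\kappa(\mu)<\kappa(\lambda)$. This contradiction shows that $N=0$.
\end{proof}

We return to modules on $X$. A non-zero module has {\it highest weight} $\lambda$ if it is generated by a vector $v$ of weight $\lambda$ which is killed by $\fn\otimes\cO_D$ and is an eigenvector of $\fh\otimes\cO_D$.

\begin{corollary}\label{highest}
A module $W$ of highest weight $\lambda$ satisfies $\dim W\leq\dim W(\lambda)$. If equality holds, then $W$ is $\sigma$-stable.
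\end{corollary}

\begin{proof}
The algebra $\cO_D$ is generated by one element $t$. Let $Q$ be a non-zero quotient of $W$, and filter $Q=U(\fg[t])v$ by the degree in $t$. Then $\gr Q$ is a quotient of $W(\lambda)$, and it is isomorphic to $Q$ as a $\fg$-module. Taking $Q=W$ gives the inequality, and also $\sigma(W)=\kappa(\lambda)$ in case of equality. If $Q\neq W$, then $\dim Q<\dim W(\lambda)$, and Proposition \ref{inequality} gives $\sigma(Q)>\kappa(\lambda)$.
\end{proof}

\section{The case $n=2$}

\noindent
In this section $n=2$. We write $V_j=S^j\CC^2$, so that $\sigma(V_j)=j(j+2)/6$. We first show that the exception in genus 2 is necessary in both theorems.

\begin{proposition}\label{genus2}
If $g=n=2$, then $\cM$ has dimension greater than $k$ at the bundle {\em (\ref{tensor})}, unless $k=1$ and $\lambda^1=(1)$.
\end{proposition}

\begin{proof}
Here $M$ is an intersection of two quadrics in $\PP^5$, with $\Theta^3=4$ and $K_M=\Theta^{-2}$. So $\beta\cdot\Theta=c_2\cdot\Theta-l^2$ is an integer, and it is positive by (\ref{positive}). Write (\ref{tensor}) as $F=\cE(W)$. Riemann--Roch and (\ref{chern}) give
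$$
\chi(F,F)=(\dim W)^2(1-2\sigma(W)\,\beta\cdot\Theta).
$$
Since $F$ is slope stable, it is simple and $\Ext^3(F,F)=0$. Hence
$$
\dim_F\cM\geq\dim\Ext^1(F,F)-\dim\Ext^2(F,F)=1-\chi(F,F).
$$
Outside the excluded case, $\sigma(W)\geq1$ and $\dim W\geq2^k$. So $\dim_F\cM\geq1+4^k$.
\end{proof}

\begin{proposition}\label{example}
For $n=2$ and any $g\geq2$, consider the bundles $S^3\cU_{x_0}\otimes\cU_{x_1}\otimes\cU_{x_2}\otimes\cU_{x_3}$, so that $Y=X\times S^3X$. Then $Y^\circ\ra\cM$ has no extension to $Y$ whose image is a connected component.
\end{proposition}

\begin{proof}
The subspace of weight $6-2i$ in $W(6)$ has the Gaussian binomial coefficient $\binom6i_q$ as its Poincar\'e polynomial \cite{cp,cl}. So the parts of $W(6)$ of degrees $0,\dots,4$ are
$$
V_6,\qquad V_4,\qquad V_4\oplus V_2,\qquad V_4\oplus V_2\oplus V_0,\qquad V_4\oplus V_2^{\oplus2}.
$$
Dividing by all higher degrees and by a submodule $V_4\oplus V_2$ in degree 4 gives quotients $Q_c$, $c\in\PP^1$. They are pairwise non-isomorphic, since an isomorphism preserves the line $\CC v$.

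Put $\varphi_j=f_1\otimes t^j$. We claim that $Q_c$ is $\sigma$-stable under the open condition
\begin{equation}\label{open}
\varphi_1\varphi_3v\notin\varphi_0Q_c .
\end{equation}
The values of $6\sigma$ on $V_6,V_4,V_2,V_0$ are $48,24,8,0$, and $6\sigma(Q_c)=24$. A submodule $0\neq N\neq Q_c$ does not contain $V_6$. So $\sigma(N)<\sigma(Q_c)$ unless $N$ is a sum of copies of $V_4$ as a $\fg$-module. In that case $N$ contains a non-zero combination of $\varphi_0v,\dots,\varphi_3v$. Applying powers of $h_1\otimes t$ gives $\varphi_3v\in N$. The vector $\varphi_1\varphi_3v\in N$ has weight 2 and so lies in $\varphi_0N$, contrary to (\ref{open}). This proves the claim.

Next let $z_1,z_2,z_3$ be distinct non-zero numbers and consider the $\fg[t]$-module $V=V_3(0)\otimes V_1(z_1)\otimes V_1(z_2)\otimes V_1(z_3)$. Filter it as in Corollary \ref{highest}; then $\gr V$ is a fusion product in the sense of \cite{fl}. We have
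$$
V/\varphi_0V=\CC[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2),
$$
where $\varphi_j$ acts as $\sum_i z_i^jy_i$ for $j\geq1$. By Vandermonde determinants, the monomials
$$
1,\qquad\varphi_1,\ \varphi_2,\ \varphi_3,\qquad\varphi_1^2,\ \varphi_1\varphi_2,\ \varphi_1\varphi_3,\qquad\varphi_1^3
$$
form a basis of this space. Any other monomial in $\varphi_1,\varphi_2,\dots$ has degree in $t$ at least that of each listed monomial with the same number of factors. So the list is also a basis of $\gr V/\varphi_0\gr V$. Comparing weights and degrees, we find that $\gr V\simeq Q_{c_0}$ for some $c_0$ satisfying (\ref{open}).

Use a local coordinate $t$ at a point $x$ to regard the $Q_c$ as modules supported at $x$, and take $m=6$. The Rees construction exhibits $Q_{c_0}$ as the limit, for $z\ra0$, of the tensor products at the points $t=0,zz_1,zz_2,zz_3$. By Lemma \ref{family} and Proposition \ref{gieseker}, the bundles $\cE(Q_c^\vee)$ with $c$ satisfying (\ref{open}) form a connected curve in $\cM$ which meets the closure of the image of $Y^\circ$.

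Suppose that there were an extension as in the statement. Then each of these bundles would be the image of a point $(x_0,x_1+x_2+x_3)\in Y$. Semicontinuity, applied to an \'etale local universal family, and Proposition \ref{coh} (a) would give a non-zero map
$$
V_3(x_0)\otimes V_1(x_1)\otimes V_1(x_2)\otimes V_1(x_3)\ra Q_c^\vee .
$$
The source is semisimple, and the only irreducible submodule of the target is $V_6(x)$. So $V_6(x)$ is a summand of the source, which forces $x_i=x$ for all $i$. Thus one point of $Y$ would have infinitely many images, which is absurd.
\end{proof}

\section{Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) Stability was proved in Lemma \ref{slope}. Suppose that two bundles of the form (\ref{tensor}), with $\sum|\lambda^i|$ equal to $m$ and $m'$, differ by a twist. Comparing first Chern classes and using $\gcd(l,n)=1$, we see that $m\equiv m'\bmod n$ and that the twist is $\Theta^{l(m-m')/n}$. So the two irreducible modules have type $m$ and isomorphic images under $\cE$. They are isomorphic by Proposition \ref{coh} (a).

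(b) Let $W=\bigotimes V_{\lambda^i}(x_i)$ and $F=\cE(W)$, and let $B$ be a local Artin $\CC$-algebra. A deformation of $F$ over $B$, viewed as a sheaf on $M$, is an iterated extension of copies of $F$. By Proposition \ref{coh} it is $\cE(E)$ for a module $E$ with an action of $B$. Exactness gives $E\otimes_B\CC=W$, and counting dimensions shows that $E$ is free over $B$. Thus $F$ and $W$ have the same deformation functor.

For a partition $\lambda$, let $Z_\lambda$ be the scheme of actions of $\fg[t]$ on $V_\lambda$ which extend the action of $\fg$. Such an action is determined by that of $\fg\otimes t$, so $Z_\lambda$ is a closed subscheme of $H_\lambda=\Hom_\fg(\fg,\End V_\lambda)$. A tensor product of two non-trivial $\fg$-modules is reducible. Hence the closed points of $Z_\lambda$ are the evaluation modules, and $(Z_\lambda)_{\rm red}$ is a line. Any $\psi\in H_\lambda$ defines an action over $\CC[\varepsilon]/(\varepsilon^2)$, in which $a\otimes t$ acts as $\varepsilon\psi(a)$ and $\fg\otimes t^2\CC[t]$ acts as zero. So the tangent space of $Z_\lambda$ at $0$ is $H_\lambda$. By Pieri's rule,
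$$
\dim H_\lambda=\dim\End_\fg(V_\lambda\otimes\CC^n)-1=r(\lambda).
$$

Choose local coordinates $t_i$ at $x_i$. A deformation $E$ is supported at the points $x_i$. As a representation of the $k$ constant copies of $\fg$ at these points, it is isomorphic to $W\otimes B$, and the isomorphism is unique up to a scalar in $B$. The algebra $\fg[t_i]$ commutes with the other copies of $\fg$, so it acts through $\End(V_{\lambda^i})\otimes B$. Therefore the deformation functor is represented by the completion of $\prod Z_{\lambda^i}$ at $0$. By \cite[Theorem 4.5.1]{hl}, this is also the completion of $\cM$ at $F$.

This gives the dimension of the tangent space. The reduced subscheme of $\prod Z_{\lambda^i}$ corresponds to moving the points $x_i$, so $Y^\circ\ra\cM_{\rm red}$ is \'etale. It is injective by (a), and hence an open immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\lambda$ have $k_a$ columns of length $a$ and put $m=|\lambda|$. Choose $p\in X$, and let $Y_p=\prod S^{k_a}(X\setminus p)$. The {\it global Weyl module} $\cW$ is the $\fg\otimes A$-module generated by $v$ with the relations
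$$
(\fn\otimes A)v=0,\qquad hv=\lambda(h)v\quad(h\in\fh),\qquad f_a^{k_a+1}v=0 .
$$
We use the following facts from \cite[\S\S3, 4, 6]{cfk}. The algebra $R=U(\fh\otimes A)/\mathrm{Ann}(v)$ acts on $\cW$ by the endomorphisms $v\mapsto rv$, and $\cW$ is finitely generated over $R$. Moreover $R$ is the coordinate ring of $Y_p$, with $h_a\otimes\phi$ corresponding to the function $(D_1,\dots,D_{n-1})\mapsto\sum_{x\in D_a}\phi(x)$.

Each fibre $\cW_y$ is a module of highest weight $\lambda$, so $\dim\cW_y\leq\dim W(\lambda)$ by Corollary \ref{highest}. For $y\in Y^\circ$ it maps onto the irreducible module $\bigotimes_a\bigotimes_{x\in D_a}(\bigwedge^a\CC^n)(x)$, and by (\ref{CL}) this map is an isomorphism. By semicontinuity all fibres have dimension $\dim W(\lambda)$. Hence $\cW$ is locally free, and all $\cW_y$ are $\sigma$-stable by Corollary \ref{highest}.

Let $\cD$ be the universal divisor $\sum D_a$. The action on $\cW$ factors through $\fg\otimes\cO_\cD$, because it does so over $Y^\circ$. Lemma \ref{family} and Proposition \ref{gieseker} now give a morphism
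$$
Y_p\ra\cM,\qquad y\mapsto\cE(\cW_y^\vee),
$$
whose image consists of Gieseker stable bundles. On $Y^\circ\cap Y_p$ it is the given morphism. So the morphisms for different $p$ glue to a morphism $\Phi:Y\ra\cM$.

A point or a tangent vector of $Y_p$ is a homomorphism from $R$ to $B=\CC$ or $B=\CC[\varepsilon]/(\varepsilon^2)$. It can be read off from the action of $\fh\otimes A$ on the $\lambda$-weight space of $\cW\otimes_RB$. Any two points of $Y$ lie in a common $Y_p$. So Proposition \ref{coh} shows that $\Phi$ is injective on points and on tangent vectors. Since $Y$ is projective, $\Phi$ is a closed embedding.

We claim that $T_{Y,y}\ra\Ext^1(\cW_y,\cW_y)$ is also surjective. A self-extension $E$ of $\cW_y$ is a $\fg\otimes A$-module which is free over $B=\CC[\varepsilon]/(\varepsilon^2)$. Its $\lambda$-weight space is $Bv'$, where $v'$ lifts $v$. As $E$ has the same weights as $\cW_y$, the vector $v'$ satisfies the defining relations of $\cW$. So there is a map $\cW\ra E$ taking $v$ to $v'$, and the action of $\fh\otimes A$ on $Bv'$ defines a homomorphism $R\ra B$. The induced map $\cW\otimes_RB\ra E$ is the identity modulo $\varepsilon$, hence an isomorphism. This proves the claim.

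If $(g,n)\neq(2,2)$, the claim and Proposition \ref{coh} (b) show that $\Phi$ is bijective on tangent spaces. If $g=n=2$ and $k=1$, the same holds by \cite{nr}. In these cases $\cM$ is smooth of dimension $k$ along $\Phi(Y)$, so $\Phi(Y)$ is open as well as closed. In the remaining case it is not open, by Proposition \ref{genus2}.
\end{proof}

\end{document}
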